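\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}

\begin{document}

\title{A Short Proof of Local Uniqueness and Refined Spike Profiles for Two-Dimensional Attractive Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive minimizers of the two-dimensional attractive Gross-Pitaevskii energy with a homogeneous trap $h(x)$, when the interaction strength $a$ is close to its critical value $a^*$. Under a non-degeneracy condition on $h$, Guo, Lin and Wei proved that the minimizer is unique, and expanded it to three terms. We obtain both results from one smooth curve of solutions. The curve is given by the implicit function theorem, after we add to the equation a term which vanishes on all solutions and makes the linearization invertible. Uniqueness holds because the mass decreases along the curve, and the expansion is Taylor's formula.
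\end{abstract}

\noindent{\it Keywords:} Bose-Einstein condensation; local uniqueness; spike profiles; implicit function theorem.

\section{Introduction}

A trapped Bose-Einstein condensate with attractive interactions collapses when it contains too many particles, see \cite{D}. In two dimensions this is reflected in the Gross-Pitaevskii energy
\[
E_a(u):=\inte\big(|\nabla u|^2+h(x)u^2\big)dx-\frac a2\inte u^4dx ,
\]
where $a>0$ measures the attraction and the trap $h\ge0$ tends to infinity as $|x|\to\infty$. The ground states are the positive minimizers of
\[
e(a):=\inf\big\{E_a(u):\ u\in\h,\ \|u\|_2=1\big\},\qquad
\h:=\Big\{u\in H^1(\R^2):\ \inte hu^2<\infty\Big\}.
\]
Each of them satisfies, for some Lagrange multiplier $\mu\in\R$,
\begin{equation}\label{EL}
-\Delta u+hu=\mu u+au^3\quad\text{in }\R^2 .
\end{equation}
Let $w\in H^1(\R^2)$ be the positive radial solution of $-\Delta w+w=w^3$, and let $a^*:=\|w\|_2^2$. Guo and Seiringer \cite{GS} showed that ground states exist for $a<a^*$ and do not exist for $a>a^*$. Their concentration as $a\nearrow a^*$ was analyzed for several classes of traps in \cite{GS,GWZZ,GZZ}.

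Throughout this paper we make the assumptions of Guo, Lin and Wei \cite{GLW}:
\begin{enumerate}
\item[$(h_1)$] $0\le h\in C^2(\R^2)$, $\lim_{|x|\to\infty}h(x)=\infty$, and there is $p\ge2$ such that $h(\tau x)=\tau^ph(x)$ for all $\tau>0$;
\item[$(h_2)$] $H(y):=\inte h(x+y)w^2(x)dx$ has exactly one critical point $y_0$, and $\det D^2H(y_0)\ne0$.
\end{enumerate}
Our purpose is to give simpler proofs of their two main theorems. The first one is \cite[Theorem 1.1]{GLW}.

\begin{thm}\label{thmA}
Assume $(h_1)$ and $(h_2)$. Then $e(a)$ has exactly one positive minimizer $u_a$ for every $a<a^*$ sufficiently close to $a^*$.
\end{thm}

The proof in \cite{GLW} follows \cite{Cao,Deng,Grossi}. It blows up the normalized difference of two minimizers and shows that the limit vanishes by means of local Pohozaev identities, whose boundary terms have to be estimated. The same scheme has since been used for related problems, see for instance \cite{LZ}.

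We argue differently. By homogeneity, a rescaling turns \eqref{EL} into
\begin{equation}\label{main}
-\Delta v+v+th(x)v=v^3\quad\text{in }\R^2,
\end{equation}
with one small parameter $t>0$, and turns the constraint into $\inte v^2=a$. The rescaled minimizers converge to $W:=w(\cdot-y_0)$. We show that the solutions of \eqref{main} near $W$ form a curve $v_t$, smooth up to $t=0$, whose mass has a negative derivative at $t=0$. Thus $a$ determines $t$, and $t$ determines the minimizer.

Two things prevent a direct use of the implicit function theorem. First, the linearization at $W$ has a kernel, coming from translations. But every decaying solution of \eqref{main} satisfies $B(v):=\inte v^2\nabla h=0$, so we are free to add $B(v)\cdot\nabla W$ to the right-hand side. Under $(h_2)$ this removes the kernel. Second, $h$ is unbounded, so each differentiation in $t$ costs some decay. In a space of exponentially decaying functions, the cubic term gains more decay than is lost.

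For the second theorem, set
\begin{equation}\label{notation}
\kappa:=\frac p2H(y_0),\qquad \alpha:=a^*-a,\qquad \eps:=\Big(\frac\alpha\kappa\Big)^{\frac1{2+p}},\qquad h_0(x):=h(x+y_0),
\end{equation}
and $\cL:=-\Delta+1-3w^2$. Let $\varphi,\psi_3\in C^2(\R^2)\cap L^\infty(\R^2)$ and $\zeta\in\R^2$ solve
\begin{align}
\cL\varphi&=-\frac{w^3}{a^*}-\frac{h_0w}{\kappa},&\nabla\varphi(0)&=0,\label{phi}\\
\cL\psi_3&=3w\varphi^2-\Big(\frac{3w^2}{a^*}+\frac{h_0}{\kappa}\Big)\varphi-\frac w\kappa\,\zeta\cdot\nabla h_0,&\nabla\psi_3(0)&=0.\label{psi3}
\end{align}
Lemma \ref{lem:q} shows that $\varphi$, $\psi_3$ and $\zeta$ exist and are unique. Define
\begin{equation}\label{Cstar}
C^*:=\frac2{2+p}\inte\big(2w\psi_3+\varphi^2\big),\qquad
\psi:=\varphi-\frac{C^*}2\big(w+x\cdot\nabla w\big).
\end{equation}

\begin{thm}\label{thmB}
Assume $(h_1)$ and $(h_2)$. For $a<a^*$ close to $a^*$, the minimizer $u_a$ has exactly one local maximum point $x_a$. There is $\phi_0\in C^2(\R^2)\cap L^\infty(\R^2)$ such that, as $a\nearrow a^*$,
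\begin{equation}\label{exp}
u_a(x)=\frac1{\|w\|_2\,\eps}\Big\{\big(w+\alpha\psi+\alpha^2\phi_0\big)\Big(\frac{x-x_a}{\eps}\Big)+o(\alpha^2)\Big\}
\end{equation}
uniformly in $\R^2$, and
\begin{equation}\label{center}
\frac{x_a}{\eps}=y_0+\alpha\Big(\zeta+\frac{C^*}2y_0\Big)+O(\alpha^2).
\end{equation}
Moreover, $C^*\ge\frac{2(1+p)}{pa^*}>0$.
\end{thm}

This contains \cite[Theorem 1.2]{GLW}, where $\kappa$ is written $\lambda_0^{2+p}$. The proof given there uses a two-parameter expansion in $\alpha$ and the multiplier, together with a series of integral identities. Here it is Taylor's formula along the curve $v_t$. In \cite{GLW} the fact that $C^*\neq0$ is read off from the expansion of the mass constraint. That expansion does not by itself exclude $C^*=0$, so we include a separate argument, which also gives the sign. We do not consider the variant of the expansion for traps $g(x)h(x)$ in \cite[Section 4]{GLW}.

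Several of our ingredients are known. Deducing uniqueness at fixed mass from the monotonicity of the mass along a branch is a familiar strategy, see \cite{HS,LRN}. The closest work in this respect is that of Chen, Guo, Wei and Yu \cite{CGWY}, who combine concentration, a local branch and a dilation identity for boson stars near the critical mass. Chen and Zeng \cite{CZ} apply an implicit function argument to an augmented system for boson stars of small mass. Both papers work with radial functions, where the translation kernel is absent. The identity $B(v)=0$ is classical \cite{Wang}, and a local form of it is used in \cite{GLW}. Adding a term that is shown afterwards to vanish is the unfolding device used to continue periodic orbits of conservative systems \cite{MA}. What we contribute is the modified equation \eqref{F}, which handles the kernel and the unbounded trap together, and the resulting short proofs.

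The paper is arranged as follows. Section 2 constructs the curve $v_t$ and proves Theorem \ref{thmA}. Section 3 expands along this curve and proves Theorem \ref{thmB}. No result of \cite{GLW} is used.

\section{Local Uniqueness of Positive Minimizers}

Apart from standard elliptic theory, we use the following classical properties of $w$.
\begin{enumerate}
\item[(W1)] (\cite{GNN,K,W}) The function $w$ is smooth, $w'(r)<0$ for $r>0$, and $w$ and its derivatives are $O(e^{-|x|})$. Also $\inte|\nabla w|^2=\frac12\inte w^4=a^*$. In particular $w(0)>1$, so $D^2w(0)=\frac12\big(w(0)-w(0)^3\big)I$ is invertible.
\item[(W2)] (\cite{W,K}) If $U\in H^1(\R^2)$ and $\inte U^2=a^*$, then
\[
\mathcal D(U):=\inte|\nabla U|^2-\frac12\inte U^4\ge0 .
\]
For $U\ge0$, equality holds exactly when $U(x)=\tau w(\tau x-y)$ with $\tau>0$ and $y\in\R^2$.
\item[(W3)] (\cite{K,NT}) The kernel of $\cL$ in $H^2(\R^2)$ is spanned by $\partial_1w$ and $\partial_2w$.
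\end{enumerate}
Since $h\to\infty$, the embedding $\h\subset L^q(\R^2)$ is compact for $2\le q<\infty$. With (W2), this gives the existence of a positive minimizer for $0<a<a^*$, as in \cite{GS}. By Fatou's lemma $H(y)\to\infty$ as $|y|\to\infty$, so $(h_2)$ makes $y_0$ the only minimum point of $H$. By homogeneity, $h$, $\nabla h$ and $D^2h$ grow at most polynomially. Recall that $W=w(\cdot-y_0)$, so that
\begin{equation}\label{HW}
\inte W^2h=\frac{2\kappa}p,\qquad \inte W^2\nabla h=0,\qquad \inte W^2D^2h=D^2H(y_0).
\end{equation}

For $0<\sigma<1$, let $X^k_\sigma$ be the Banach space of $f\in C^k(\R^2)$ with finite norm $\sum_{j\le k}\sup e^{\sigma|x|}|D^jf|$. We write $X_\sigma:=X_\sigma^0$ and $X:=X_{1/4}$. For $t\ge0$ and $f\in L^2(\R^2)$, let
\[
R_tf:=(-\Delta+1+th)^{-1}f
\]
be the finite-energy solution. It lies in $H^2_{\rm loc}$, hence is continuous. We have $R_0f=K*f$, where the Bessel kernel $K>0$ satisfies $K\in L^2$ and $e^{\sigma|x|}(K+|\nabla K|)\in L^1$. Thus for $0<\sigma'<\sigma<1$ the maps
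\begin{equation}\label{bdd}
R_0:X^k_\sigma\to X^{k+1}_\sigma\qquad\text{and}\qquad f\mapsto hf:X^k_\sigma\to X^k_{\sigma'}\qquad(k=0,1,2)
\end{equation}
are bounded. The embedding $X^1_\sigma\subset X_{\sigma'}$ is compact by the Arzel\`a-Ascoli theorem. Since $h\ge0$, the maximum principle gives
\begin{equation}\label{dom}
|R_tf|\le K*|f| .
\end{equation}

\begin{lem}\label{lem:R}
For $0<\sigma'<\sigma<1$, the map $t\mapsto R_t$ is $C^\infty$ from $[0,\infty)$ to the space of bounded operators $X_\sigma\to X_{\sigma'}$.
\end{lem}

\begin{proof}
By \eqref{dom}, $R_t$ is bounded on each $X_\sigma$, uniformly in $t$. The resolvent identity
\[
R_t-R_s=-(t-s)R_thR_s
\]
and \eqref{bdd} then give continuity for every pair $\sigma'<\sigma$. Suppose $R_t$ is $C^k$ for every pair. Factoring $R_thR_s$ as $X_\sigma\to X_{\sigma_1}\to X_{\sigma_2}\to X_{\sigma'}$, with $\sigma>\sigma_1>\sigma_2>\sigma'$, we see that it is $C^k$ in $(t,s)$. Hence $\frac d{dt}R_t=-R_thR_t$ exists and is $C^k$. The lemma follows by induction.
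\end{proof}

Derivatives at $t=0$ are one-sided. When we apply the implicit function theorem there, we first extend the given map smoothly to $t<0$ by Borel's theorem. The values for $t<0$ are never used.

The next proposition is an energy comparison in the spirit of \cite{GS}.

\begin{prop}\label{prop:conc}
Let $u_k$ be a positive minimizer of $e(a_k)$ with multiplier $\mu_k$, where $a_k\nearrow a^*$. Then $\mu_k\to-\infty$. For large $k$, set
\begin{equation}\label{scale}
\ell_k:=(-\mu_k)^{-1/2},\qquad t_k:=\ell_k^{2+p},\qquad v_k(x):=\sqrt{a_k}\,\ell_k\,u_k(\ell_kx).
\end{equation}
Then $v_k$ solves \eqref{main} with $t=t_k$, $\inte v_k^2=a_k$, and $v_k\to W$ in $X$.
\end{prop}

\begin{proof}
Define $\eps_k$ by \eqref{notation}, and let $U_k(x):=\sqrt{a^*}\,\eps_ku_k(\eps_kx)$. Then $\inte U_k^2=a^*$ and
\[
a^*\eps_k^2E_{a_k}(u_k)=\mathcal D(U_k)+\eps_k^{2+p}J(U_k),\qquad
J(U):=\frac\kappa{2a^*}\inte U^4+\inte hU^2 .
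\]
So $U_k$ minimizes $\mathcal D+\eps_k^{2+p}J$ at mass $a^*$. Comparing with $W$ and using (W2), we get
\[
J(U_k)\le J(W),\qquad 0\le\mathcal D(U_k)\le\eps_k^{2+p}J(W).
\]
Thus $\{U_k\}$ is bounded in $\h$. Any weak subsequential limit $U_0$ is a strong limit in $L^q$ for $2\le q<\infty$. It satisfies $U_0\ge0$, $\inte U_0^2=a^*$, $\mathcal D(U_0)\le0$ and $J(U_0)\le J(W)$. By (W2), $U_0=\tau w(\tau x-y)$, and therefore
\[
J(W)\ge J(U_0)=\kappa\tau^2+\tau^{-p}H(y)\ge\kappa\Big(\tau^2+\frac2p\tau^{-p}\Big)\ge\kappa\Big(1+\frac2p\Big)=J(W).
\]
Equality forces $y=y_0$ and $\tau=1$. Hence the whole sequence $U_k$ converges to $W$ in $L^q$. Testing \eqref{EL} with $u_k$ now gives
\[
a^*\mu_k\eps_k^2=\mathcal D(U_k)-\frac12\inte U_k^4+O(\eps_k^{2+p})\to-a^* .
\]
So $\mu_k\to-\infty$ and $\ell_k/\eps_k\to1$, which implies $v_k\to W$ in $L^6$. The equation and the mass of $v_k$ follow by scaling.

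Since $v_k=R_{t_k}v_k^3$ and $W=R_0W^3$, we deduce from \eqref{dom} and Lemma \ref{lem:R} that
\[
\|v_k-W\|_\infty\le\|K\|_2\|v_k^3-W^3\|_2+\|(R_{t_k}-R_0)W^3\|_\infty\to0 .
\]
In particular, for large $k$ we have $v_k^2\le\frac34$ outside a fixed ball. There
\[
\big(-\Delta+\tfrac14\big)v_k\le0\le\big(-\Delta+\tfrac14\big)e^{-|x|/2},
\]
so the maximum principle gives $v_k\le Ce^{-|x|/2}$ in $\R^2$, with $C$ independent of $k$. Therefore $\|v_k-W\|_X^2\le\|v_k-W\|_\infty\|v_k-W\|_{X_{1/2}}\to0$.
\end{proof}

\subsection{Proof of local uniqueness}

We now describe all solutions of \eqref{main} near $W$. Write
\[
L:=-\Delta+1-3W^2,\qquad \Lambda f:=f+x\cdot\nabla f .
\]
A solution in $X$ means a distributional one. It belongs to $H^2(\R^2)$, because its Laplacian is in $L^2$.

\begin{prop}\label{prop:curve}
There are $t_0,\delta>0$ and a $C^\infty$ curve $[0,t_0)\ni t\mapsto v_t\in X$ with $v_0=W$ such that, for $0<t<t_0$, $v_t$ is the only solution of \eqref{main} with $\|v-W\|_X<\delta$. Its mass $M(t):=\inte v_t^2$ satisfies $M(0)=a^*$ and $M'(0)=-\kappa$.
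\end{prop}

\begin{proof}
For $t\ge0$ and $v\in X$, define
\begin{equation}\label{F}
F(t,v):=v-R_t\big(v^3+B(v)\cdot\nabla W\big),\qquad B(v):=\inte v^2\,\nabla h\in\R^2 .
\end{equation}
The argument of $R_t$ is a continuous polynomial map from $X=X_{1/4}$ to $X_{3/4}$. By Lemma \ref{lem:R}, $F:[0,\infty)\times X\to X$ is therefore $C^\infty$. By \eqref{HW}, $F(0,W)=0$.

\smallskip
\noindent{\em Step 1. $\partial_vF(0,W)$ is invertible.} We have
\[
\partial_vF(0,W)f=f-R_0\big(3W^2f+b\cdot\nabla W\big),\qquad b=b(f):=2\inte Wf\,\nabla h .
\]
The last term of the operator is bounded from $X$ to $X^1_{3/4}$, hence compact on $X$. So it suffices to prove injectivity. If $f$ is in the kernel, then $f\in H^2$ and $Lf=b\cdot\nabla W$. Testing with $b\cdot\nabla W\in\ker L$ gives $b=0$. By (W3), $f=\eta\cdot\nabla W$ for some $\eta\in\R^2$. Then
\[
0=b=\inte(\eta\cdot\nabla W^2)\nabla h=-D^2H(y_0)\eta ,
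\]
and $\eta=0$ by $(h_2)$.

The implicit function theorem now gives $t_0$, $\delta$ and a smooth curve $v_t$, with $v_0=W$, such that $v_t$ is the only zero of $F(t,\cdot)$ with $\|v-W\|_X<\delta$.

\smallskip
\noindent{\em Step 2. The added term vanishes.} Suppose $v\in X$ and $c\in\R^2$ satisfy
\[
-\Delta v+v+thv-v^3=c\cdot\nabla W .
\]
Multiplying by $\nabla v$ and integrating over $\R^2$, we obtain
\begin{equation}\label{trans}
\frac t2B(v)+\inte(c\cdot\nabla W)\nabla v=0 .
\end{equation}
Taking $c=0$, we see that every solution $v\in X$ of \eqref{main} with $t>0$ has $B(v)=0$, and so is a zero of $F(t,\cdot)$. Conversely, take $v=v_t$ and $c=B(v_t)$. Then \eqref{trans} reads
\[
\Big(\frac t2I-\inte v_tD^2W\Big)B(v_t)=0 .
\]
The matrix tends to $\frac{a^*}2I$ as $t\to0$. After decreasing $t_0$ we thus have $B(v_t)=0$, and $v_t$ solves \eqref{main}.

\smallskip
\noindent{\em Step 3. $M'(0)=-\kappa$.} Let $\dot v:=\partial_tv_t|_{t=0}$. Differentiating \eqref{main} gives $L\dot v=-hW$. Differentiating at $\tau=1$ the equation satisfied by $\tau W(\tau x)$ gives $L\Lambda W=-2W$. Since $x\cdot\nabla h=ph$, we conclude that
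\[
M'(0)=2\inte W\dot v=-\inte(L\dot v)\Lambda W=\inte hW\Lambda W=-\frac p2\inte hW^2=-\kappa .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
Decrease $t_0$ so that $M'<0$ on $[0,t_0)$. By Proposition \ref{prop:conc}, if $a$ is close enough to $a^*$, then the rescaling \eqref{scale} of {\em every} positive minimizer $u$ of $e(a)$ solves \eqref{main} with $0<t<t_0$ and lies within $\delta$ of $W$ in $X$. By Proposition \ref{prop:curve} it equals $v_t$, so $M(t)=a$. Hence
\begin{equation}\label{rep}
u(x)=\frac1{\sqrt a\,\ell}\,v_t\Big(\frac x\ell\Big),\qquad t=M^{-1}(a),\qquad \ell=t^{\frac1{2+p}} ,
\end{equation}
and the right-hand side depends only on $a$.
\end{proof}

\begin{rem}
The uniqueness of the critical point in $(h_2)$ serves only to identify the minimum point of $H$. Both theorems therefore remain true if $H$ has a unique and non-degenerate global minimum point, whatever other critical points it has.
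\end{rem}

\section{Refined Spike Profiles}

By \eqref{rep}, it remains to center $v_t$ at its maximum and to express $t$ in terms of $\alpha$. We decrease $t_0$ whenever necessary. In particular, we may assume that each $v_t$ with $t>0$ is the rescaled minimizer of $e(M(t))$, and so is positive.

\begin{lem}\label{lem:reg}
The curve $t\mapsto v_t$ is $C^\infty$ with values in $X^3_{1/8}$. Each $v_t$ has exactly one local maximum point $z_t$. The map $t\mapsto z_t$ is $C^2$, and $z_0=y_0$.
\end{lem}

\begin{proof}
For the first claim, apply \eqref{bdd} three times to $v_t=R_0(v_t^3-thv_t)$. Each step gains one derivative and lowers the exponent $\sigma$ as little as we please.

At a local maximum point, \eqref{main} gives $v_t\ge1$. All such points therefore lie in a fixed closed ball. By (W1), the only zero of $\nabla W$ is $y_0$, and $D^2W(y_0)$ is invertible. The map $(t,x)\mapsto\nabla v_t(x)$ is $C^2$. By compactness and the implicit function theorem, for small $t$ it has exactly one zero $z_t$ in the ball, and $z_t$ is $C^2$ in $t$. Since $v_t$ attains its maximum, the lemma follows.
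\end{proof}

From now on let $s:=\kappa t$, and define
\begin{equation}\label{q}
q_s(x):=\Big(1-\frac s{a^*}\Big)^{-1/2}v_t(x+z_t).
\end{equation}
Then $q_0=w$, and
\begin{equation}\label{qeq}
-\Delta q_s+q_s+\frac s\kappa h(x+z_t)q_s=\Big(1-\frac s{a^*}\Big)q_s^3,\qquad\nabla q_s(0)=0 .
\end{equation}

\begin{lem}\label{lem:taylor}
Let $\theta(s)$ be smooth with $\theta(0)=1$. For small $s\ge0$, the map $s\mapsto q_s(\theta(s)\,\cdot)$ is $C^2$ with values in $X^1_{1/16}$. Its first two derivatives at $s=0$ belong to $C^2(\R^2)\cap L^\infty(\R^2)$.
\end{lem}

\begin{proof}
By the chain rule, its $s$-derivatives of order at most two are finite sums of terms $(\partial_t^iD^jv_t)(z_t+\theta x)$ with $i+j\le2$, multiplied by polynomials in $x$ whose coefficients are continuous in $s$. By Lemma \ref{lem:reg}, these sums and their gradients are continuous in $(s,x)$ and bounded by $Ce^{-|x|/10}$. They are thus continuous in $s$ in the norm of $X_{1/16}$, which proves the first claim. At $s=0$ the terms with $j\le1$ are $C^2$ by Lemma \ref{lem:reg}, and those with $j=2$ involve only the smooth function $D^2W$.
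\end{proof}

\begin{lem}\label{lem:q}
The system \eqref{phi}--\eqref{psi3} has a unique solution $(\varphi,\psi_3,\zeta)$, and as $s\searrow0$,
\begin{equation}\label{qexp}
q_s=w+s\varphi+s^2\psi_3+o(s^2)\ \text{ in }X^1_{1/16},\qquad z_t=y_0+s\zeta+O(s^2).
\end{equation}
Moreover, $\inte w\varphi=0$ and
\begin{equation}\label{Mexp}
M(t)=a^*-s+\frac{2+p}2C^*s^2+O(s^3).
\end{equation}
\end{lem}

\begin{proof}
By Lemmas \ref{lem:reg} and \ref{lem:taylor}, we may {\em define} $\varphi,\psi_3,\zeta$ as the Taylor coefficients in \eqref{qexp}. The terms of order $s$ and $s^2$ in \eqref{qeq} are then exactly \eqref{phi} and \eqref{psi3}.

For uniqueness, suppose $f\in C^2\cap L^\infty$ and $\eta\in\R^2$ satisfy $\cL f=w\,\eta\cdot\nabla h_0$ and $\nabla f(0)=0$. Then $(-\Delta+1)f\in L^2$, so $f\in H^2$. Testing with $\nabla w$ gives $D^2H(y_0)\eta=0$, that is, $\eta=0$. Now $f=0$ by (W3) and the invertibility of $D^2w(0)$.

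Finally, Proposition \ref{prop:curve} gives $M(t)=a^*-s+ms^2+O(s^3)$ for some $m\in\R$. Hence
\[
\inte q_s^2=\frac{M(t)}{1-s/a^*}=a^*+ms^2+O(s^3).
\]
Comparison with \eqref{qexp} yields $\inte w\varphi=0$ and $m=\inte(2w\psi_3+\varphi^2)=\frac{2+p}2C^*$.
\end{proof}

The last lemma is needed only for the sign of $C^*$.

\begin{lem}\label{lem:sign}
We have
\[
C^*=\frac{2(1+p)}{2+p}\inte\varphi\,\cL\varphi+\frac{2(1+p)}{pa^*}\ \ge\ \frac{2(1+p)}{pa^*}.
\]
\end{lem}

\begin{proof}
Let $P(t):=\inte hv_t^2$ and $L_t:=-\Delta+1+th-3v_t^2$. As in Step 3 above, differentiating in $t$ and in the dilation parameter gives
\[
L_t\partial_tv_t=-hv_t,\qquad L_t\Lambda v_t=-2v_t-(2+p)thv_t .
\]
Since $L_t$ is symmetric and $\inte hv_t\Lambda v_t=-\frac p2P$, it follows that
\[
M'=-\frac p2P-\frac{2+p}2\,tP' .
\]
We differentiate this at $t=0$ and use \eqref{Mexp} to get
\begin{equation}\label{M2}
(2+p)\kappa^2C^*=M''(0)=-(1+p)P'(0)=2(1+p)\inte\dot v\,L\dot v .
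\end{equation}
By \eqref{q} and \eqref{qexp}, $\kappa^{-1}\dot v(\cdot+y_0)=\varphi-\frac w{2a^*}-\zeta\cdot\nabla w$. Also $\inte w\cL\varphi=-2-\frac2p$ by \eqref{phi}, and $\inte w\cL w=-4a^*$. Therefore
\[
\kappa^{-2}\inte\dot v\,L\dot v=\inte\varphi\,\cL\varphi+\frac{2+p}{pa^*},
\]
which together with \eqref{M2} is the stated identity.

The function $w$ is a critical point of $\mathcal D(U)+\inte U^2$, with Hessian $2\cL$. By (W2), it minimizes this functional on the sphere $\inte U^2=a^*$. Since $\varphi$ is tangent to the sphere at $w$, we conclude that $\inte\varphi\,\cL\varphi\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

By \eqref{rep} and Lemma \ref{lem:reg}, the only local maximum point of $u_a$ is $x_a=\ell z_t$. By \eqref{Mexp}, $\alpha=a^*-M(t)$ is a smooth function of $s$ with
\[
\alpha=s-\frac{2+p}2C^*s^2+O(s^3).
\]
Hence $s=\alpha+O(\alpha^2)$ is a smooth function of $\alpha\ge0$, and so is
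\[
\theta:=\frac\eps\ell=\Big(\frac\alpha s\Big)^{\frac1{2+p}}=1-\frac{C^*}2\alpha+O(\alpha^2).
\]
Since $x_a/\eps=z_t/\theta$, the expansion \eqref{center} follows from \eqref{qexp}. Next, \eqref{rep} and \eqref{q} give
\[
\|w\|_2\,\eps\,u_a(x_a+\eps x)=\Big(\frac{a^*-s}{a^*-\alpha}\Big)^{1/2}\theta\,q_s(\theta x).
\]
By Lemma \ref{lem:taylor}, the right-hand side is a $C^2$ function of $\alpha$ with values in $L^\infty(\R^2)$. The first factor is $1+O(\alpha^2)$. Thus at $\alpha=0$ this function has value $w$ and derivative $\varphi-\frac{C^*}2\Lambda w=\psi$. Let $2\phi_0$ be its second derivative at $\alpha=0$, which lies in $C^2(\R^2)\cap L^\infty(\R^2)$ by the same lemma. Taylor's formula is then \eqref{exp}. The lower bound on $C^*$ is Lemma \ref{lem:sign}. \qed

\end{document}
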